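\documentclass[aps,prd,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\slsh}[1]{{\not \! #1}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Exact Bounds on the Paraelectricity of Magnetized QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the electric response of the QED vacuum along a magnetic field $H$ without truncating the Schwinger-Dyson equations. For any coupling, and with all Landau levels included, the axial anomaly forces the permittivity to be at least $(\alpha H/\pi)^2/m\Sigma$, where $m$ is the electron mass parameter and $\Sigma$ the chiral condensate. Massless QED therefore has no finite susceptibility, even if a dynamical mass is generated. In the lowest Landau level we also prove that interactions of any strength never raise the susceptibility above its one-loop value $\alpha|eH|/3\pi m^2$. We then solve the ladder vertex equation at weak coupling, uniformly in $m$. The previously reported paraelectric susceptibility is multiplied by a factor that depends only on how the dynamical mass varies with $m$, and the result saturates the lower bound in the chiral limit. The signature of magnetic catalysis is a susceptibility proportional to $1/m$.
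\end{abstract}
\maketitle

A strong magnetic field turns the QED vacuum into an anisotropic medium. Above the critical value $|eH|=m^2$, which is exceeded in magnetars and in heavy-ion collisions, the susceptibility along the field grows linearly with $H$ at one loop \cite{Shabad},
\begin{equation}\label{oneloop}
\chi_{QED}=\frac{\alpha|eH|}{3\pi m^2}.
\end{equation}
What replaces (\ref{oneloop}) for $m\to0$ is also a question about Dirac and Weyl semimetals, whose carriers are nearly massless \cite{review,Weyl}.

In that limit the physics is governed by the lowest Landau level (LLL), where the motion is effectively 1+1-dimensional and a weak attraction can produce a chiral condensate. This is the magnetic catalysis of chiral symmetry breaking (MC$\chi$SB) \cite{GMS95,GMS99,review}. The LLL fermions acquire a rest energy $E^0$, which combines a dynamical mass and an anomalous magnetic moment \cite{AMM}. Ferrer, de la Incera and Sanchez \cite{FIS,FIS2} evaluated the polarization operator with these dressed fermions and bare vertices. They obtained
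\begin{equation}\label{FIS}
\chi_{MC\chi SB}=\frac{\alpha|eH|}{3\pi(E^0)^2}
=\frac{\alpha}{6\pi}\,e^{\sqrt{4\pi/\alpha}},
\end{equation}
concluded that the broken phase is strongly paraelectric, and proposed the large susceptibility as a test of MC$\chi$SB.

Bare vertices, however, leave out the response of the phase of the condensate. That phase is known to carry a large polarization in charge-density waves \cite{LRA}. It is also known, from effective theories of pions and axions, to couple to an electric field parallel to $H$, to mix with the photon, and to acquire a Schwinger-type gap \cite{Li,CaoHuang,Brauner,Mottola}. Those treatments start from an assumed low-energy description. As far as we know, they have given neither exact bounds for QED nor a formula connecting the collective response with (\ref{oneloop}) and (\ref{FIS}). The purpose of this letter is to supply both. The results are the lower bound (\ref{lower}), the upper bound (\ref{upper}), and the weak-coupling formula (\ref{main}).

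We take $eH>0$ along $x_3$, $e^2=4\pi\alpha$, and zero temperature. A weak electric field $E$ along $x_3$ induces a polarization $\chi E$ and a displacement $D=\epsilon E$, with $\epsilon=1+\chi$. As a function of $D$, the vacuum energy density is
\begin{equation}\label{energy}
U(D)=U(0)+\frac{D^2}{2\epsilon}+\dots
\end{equation}
We work on a torus of volume $V$. Its length along $x_3$, and then its cross section $A$, are sent to infinity before $m\to0$.

Let us begin with the full theory. In a magnetic field, a $\theta$ angle is equivalent to an electric displacement \cite{Zhitnitsky}, as it is in the Schwinger model \cite{Coleman}. To see that this is exact, add $\theta(\alpha/\pi)\mathbf{E}\cdot\mathbf{B}$ to the Lagrangian. In the temporal gauge the electric energy becomes $\frac12\int[\boldsymbol{\Pi}-\theta(\alpha/\pi)\mathbf{B}]^2$, with $\boldsymbol{\Pi}$ the canonical momentum. Write $\mathbf{B}=H\mathbf{e}_3+\nabla\times\mathbf{a}$ with $\mathbf{a}$ periodic. The gauge-invariant unitary operator $\exp[i\theta(\alpha/2\pi)\int\mathbf{a}\cdot\nabla\times\mathbf{a}]$ removes $\nabla\times\mathbf{a}$ from the electric energy. What remains is the Hamiltonian in a uniform external displacement
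\begin{equation}\label{D0}
D=\theta D_0,\qquad D_0\equiv\frac{\alpha H}{\pi}.
\end{equation}

On the other hand, the axial anomaly, whose coefficient is not renormalized \cite{AB}, allows us to trade $\theta$ for a chiral rotation of the mass term. Hence $U(\theta D_0)$ is the ground-state energy density of
\begin{equation}\label{rotated}
\mathcal{H}+m\int d^3x\left[(\cos\theta-1)\bar\psi\psi+\sin\theta\,\bar\psi i\gamma_5\psi\right],
\end{equation}
where $\mathcal{H}$ is the interacting Hamiltonian at $\theta=0$. Expanding around its ground state, a parity eigenstate, and comparing with (\ref{energy}), we find
\begin{equation}\label{identity}
\frac{D_0^2}{\epsilon}=m\Sigma-m^2\chi_P ,
\end{equation}
with $\Sigma=-\langle\bar\psi\psi\rangle$ and
\begin{equation}
\chi_P=\frac{2}{V}\sum_{n\neq0}\frac{|\langle n|\int\bar\psi i\gamma_5\psi|0\rangle|^2}{\omega_n}\geq0 .
\end{equation}
Here $\omega_n$ are the exact excitation energies. The right-hand side of (\ref{identity}) has the form familiar from the Ward identity for the topological susceptibility of QCD \cite{Crewther,Adhikari}. In magnetized QED it measures the inverse permittivity. Dropping $\chi_P$ gives, for any stable vacuum ($\epsilon>0$),
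\begin{equation}\label{lower}
\epsilon\;\geq\;\frac{D_0^2}{m\Sigma}=\frac{\alpha\,(eH)^2}{4\pi^3\,m\Sigma}.
\end{equation}

The ground-state energy is a minimum of functions linear in $m$, so it is concave, and $\Sigma$ is nondecreasing in $m$. Thus $\Sigma$ has a finite limit $\Sigma_0$ as $m\to0$, and
\begin{equation}\label{chiral}
\liminf_{m\to0}\;m\,\epsilon\;\geq\;\frac{D_0^2}{\Sigma_0}.
\end{equation}
The permittivity diverges at least as fast as $1/m$, whether or not chiral symmetry breaks. This excludes (\ref{FIS}), and every other finite value, for massless QED.

The derivation holds at any $H$ and $\alpha$. Like other Ward-identity arguments in four dimensions, it takes the anomaly and the positivity of the physical Hilbert space as given; we do not construct the theory. An ultraviolet cutoff adds to $\Sigma$ a term proportional to $m$. This cancels in (\ref{identity}) against the high-energy part of $\chi_P$ and does not affect (\ref{chiral}). For several flavors of charges $q_fe$, one rotates the masses by angles $\varphi_f$ with $\sum_fq_f^2\varphi_f=\theta$. The best choice gives $\epsilon\geq D_0^2\sum_fq_f^4/m_f\Sigma_f$, so a single massless flavor suffices for the divergence.

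In the LLL theory, used in \cite{FIS} and in the rest of this letter, we can also see what replaces the dielectric behavior. There are $N=eHA/2\pi$ two-dimensional Dirac fields, one for each orbital. The photon with zero transverse momentum is our external probe. All the other photons remain dynamical and couple to traceless matrices in orbital space. The uniform current along $x_3$ is, up to a sign, $e$ times the axial charge $Q_5$. The Kubo formula at Euclidean longitudinal momentum $q$ then reads
\begin{equation}\label{Kubo}
q^2\chi(q^2)=M_\gamma^2-\frac{e^2}{V}\sum_n\frac{2\omega_n|\langle n|Q_5|0\rangle|^2}{\omega_n^2+q^2},
\end{equation}
where $M_\gamma^2=2\alpha eH/\pi$ is the Schwinger term of the Dirac sea \cite{Schwinger}. The interaction does not change this term, since it is invariant under a uniform shift of the fermion momenta. Only the mass term fails to commute with $Q_5$, so $\sum_n2\omega_n|\langle n|Q_5|0\rangle|^2=\langle[Q_5,[\mathcal{H},Q_5]]\rangle=4m\Sigma V$. Therefore
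\begin{equation}\label{screen}
0\leq M_\gamma^2-q^2\chi(q^2)\leq\frac{4e^2m\Sigma}{q^2}.
\end{equation}
With a fermion mass inserted in the loop, the Schwinger value is reached only at momenta above that mass \cite{Fukushima}. By (\ref{screen}), in the chiral limit it holds at every $q\neq0$, including $q\ll E^0$. The field of a charged plane perpendicular to $H$ is completely screened over the distance $1/M_\gamma$.

Our next goal is an upper bound on $\chi=\chi(0)$ for $m>0$. Let $(y_1,y_2)$ be the Euclidean longitudinal coordinates and $z=y_1+iy_2$. The dynamical photons form a Hermitian $N\times N$ gauge field on this plane, with covariant derivative $\nabla_\mu$. We smooth them with a cutoff, on which the bound will not depend. With $C=\nabla_1+i\nabla_2$,
\begin{equation}
\slsh{\nabla}=\begin{pmatrix}0&-C^\dagger\\ C&0\end{pmatrix},\qquad
\begin{array}{l}G_+\equiv(m^2+C^\dagger C)^{-1},\\ G_-\equiv(m^2+CC^\dagger)^{-1}.\end{array}
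\end{equation}
The diagonal blocks of the propagator $S=(\slsh{\nabla}+m)^{-1}$ are $mG_\pm$. As in the inequalities of Vafa and Witten \cite{VW}, we use that the measure, including $\det(\slsh{\nabla}+m)$, is positive and that the kernels decay exponentially. We denote by $\tau$ the trace per unit area of the $y$ plane, averaged with this measure. By translation invariance $\tau$ is cyclic. Also, $\tau([z,O])=0$ if the kernel of $O$ is continuous, because the kernel of $[z,O]$ then vanishes on the diagonal.

At second order in the probe, the effective action is the averaged fermion loop with both vertices on it, minus the variance of the loop with one vertex. Hence $\chi\leq\chi_c$, where $\chi_c$ comes from the first term alone. Contracting the two vertices,
\begin{align}
\Pi^c_{\mu\mu}(y)&=-\frac{e^2}{A}\langle\tr\,\gamma_\mu S(y,0)\gamma_\mu S(0,y)\rangle\nonumber\\
&=-\frac{4e^2m^2}{A}\,\mathrm{Re}\,\langle\tr\,G_+(0,y)G_-(y,0)\rangle .
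\end{align}
By transversality, the Fourier transform of this function is $q^2\chi_c(q^2)$, up to a constant fixed by the regularization. Its $q^2$ coefficient is $-\frac14\int d^2y\,|z|^2\,\Pi^c_{\mu\mu}(y)$, so
\begin{equation}\label{chic}
\chi_c=\frac{e^2m^2}{A}\,\mathrm{Re}\,\tau\big([z,G_+]^\dagger[z,G_-]\big).
\end{equation}
Define $u=CG_+=G_-C$. It satisfies $u^\dagger u=G_+-m^2G_+^2$ and $uu^\dagger=G_--m^2G_-^2$. From $[z,C]=0$ and $[z,C^\dagger]=2$ we get
\begin{gather}
[z,G_+]=-2G_+u,\qquad [z,G_-]=-2uG_-,\nonumber\\
[z,u^\dagger]=2m^2G_+G_- .\label{comm}
\end{gather}
Thus $\chi_c=4e^2m^2X/A$, with $X=\tau(u^\dagger G_+uG_-)$.

Two identities now control $X$. First, $Cu^\dagger=1-m^2G_-$ shows that the kernel of $u^\dagger$ has the singularity $1/[2\pi(z-z')]$, with at most logarithmic corrections. The last relation in (\ref{comm}), taken on the diagonal, then gives $m^2\tau(G_+G_-)=N/4\pi$ in every gauge field. Differentiating in $m^2$ with the measure held fixed,
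\begin{equation}\label{id1}
\tau(G_+^2G_-+G_+G_-^2)=\frac{N}{4\pi m^4}.
\end{equation}
Second, $u^\dagger G_+G_-$ has a continuous kernel, and by (\ref{comm}) its commutator with $z$ is $2m^2(G_+G_-)^2-4u^\dagger G_+uG_-$. Hence
\begin{equation}\label{id2}
m^2\tau\big((G_+G_-)^2\big)=2X .
\end{equation}
With $\|O\|^2=\tau(O^\dagger O)$, the relations for $u^\dagger u$ and $uu^\dagger$ give
\begin{align}
\|G_+u-uG_-\|^2&=\tau(G_+^2G_-+G_+G_-^2)\nonumber\\
&\quad-2m^2\tau(G_+^2G_-^2)-2X,\nonumber\\
\|[G_+,G_-]\|^2&=2\tau(G_+^2G_-^2)-2\tau\big((G_+G_-)^2\big).
\end{align}
Adding $m^2$ times the second equation to the first, and using (\ref{id1}) and (\ref{id2}), we obtain
\begin{equation}\label{squares}
\frac{N}{4\pi m^4}-6X=\|G_+u-uG_-\|^2+m^2\|[G_+,G_-]\|^2 .
\end{equation}
So $X\leq N/24\pi m^4$, that is,
\begin{equation}\label{upper}
\chi\;\leq\;\frac{\alpha\,eH}{3\pi m^2}.
\end{equation}
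The constant is optimal, since (\ref{upper}) becomes an equality when the dynamical photons are switched off. At fixed $m$, no LLL radiative correction, perturbative or not, can raise the susceptibility above (\ref{oneloop}).

To find where $\chi$ lies between the two bounds, we turn to the ladder approximation, in which $E^0$ is usually computed. We dress the vertex with the same kernel as the self-energy, so that the Ward identities are respected \cite{BK}. The Euclidean LLL propagator is $S(k)=[i\slsh{k}+M(k)]^{-1}$, with
\begin{equation}\label{gap}
M=m+K(GM),\qquad G=\frac{1}{k^2+M^2},
\end{equation}
and $E^0\equiv M(0)$. Here $K$ acts by convolution, $(Kf)(p)=\int_kK(p-k)f(k)$, with $\int_k=\int d^2k/(2\pi)^2$ and
\begin{equation}\label{kernel}
K(q)=2\alpha\int_0^\infty\frac{dx\;e^{-x/2eH}}{x+q^2+\mu^2e^{-x/2eH}} .
\end{equation}
The choice $\mu=0$ is the bare photon of \cite{GMS95,FIS}, and $\mu=M_\gamma$ is the screened photon of \cite{GMS99}. We shall use only that $K>0$, that $K=O(q^{-2})$ at large $q$, and that
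\begin{equation}\label{slope}
0\leq-q^2\frac{dK}{dq^2}\leq2\alpha\int_0^\infty\frac{q^2\,dx}{(x+q^2)^2}=2\alpha .
\end{equation}
Since $GM\leq1/2k$, Schauder's theorem gives for each $m>0$ a bounded, rotationally symmetric solution $M\geq m$. We take any such solution.

Iterating (\ref{gap}) shows that $\sum_n(KG)^nm$ converges. Its sum is $M$, because the remainder $(KG)^nM$ is at most a constant times $(KG)^nm$. Therefore the symmetric, positivity-preserving operator
\begin{equation}\label{T}
T=K+KGK+KGKGK+\dots
\end{equation}
maps any function bounded by a multiple of $G$ to a bounded function, and $TG=M/m-1$. This is the pseudoscalar ladder. In the scalar ladder $G$ is replaced by $g=G-2M^2G^2$. As $|g|\leq G$, that ladder converges too. The solution is thus differentiable in $m$, and $\dot M=\partial M/\partial m$ obeys $\dot M=1+K(g\dot M)$.

Take the probe momentum $q$ along $y_1$ and its polarization along $y_2$. For matrix functions $Y(k)$, define $(Y,Y')=\int_k\tr\,YY'$, $\mathcal{K}Y=\frac12K(\gamma_\nu Y\gamma_\nu)$, and $\mathcal{G}Y=S(k+q/2)\,Y\,S(k-q/2)$. The vertex and the polarization operator are
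\begin{equation}\label{BS}
\Gamma=i\gamma_2-\mathcal{K}\mathcal{G}\Gamma,\qquad \Pi(q)=2\alpha eH\,(i\gamma_2,\mathcal{G}\Gamma),
\end{equation}
and $\chi$ is the coefficient of $q^2$ in $\Pi$. At $q=0$, differentiating (\ref{gap}) shows that $\Gamma=\Gamma_2$, where $\Gamma_j=\partial_jS^{-1}=i\gamma_j+\partial_jM$. Expand $\mathcal{G}=\mathcal{G}_0+q\mathcal{G}_1+q^2\mathcal{G}_2+\dots$, and note that $\mathcal{G}_1$ is antisymmetric in the bracket. Second-order perturbation of (\ref{BS}) gives
\begin{equation}\label{second}
\frac{\chi}{2\alpha eH}=b+(\mathcal{G}_1\Gamma_2,\mathcal{T}\mathcal{G}_1\Gamma_2),
\end{equation}
where $\mathcal{T}=\mathcal{K}(1+\mathcal{G}_0\mathcal{K})^{-1}$ and
\begin{align}
b&=(\Gamma_2,\mathcal{G}_2\Gamma_2)\nonumber\\
&=\frac14\int_k\tr\left[\Gamma_2\,\partial_1^2S\,\Gamma_2\,S-\Gamma_2\,\partial_1S\,\Gamma_2\,\partial_1S\right].\label{b}
\end{align}
For constant $M$ this is the one-loop value $b=1/6\pi M^2$. The two-dimensional Dirac algebra yields $\Gamma_1S\Gamma_2-\Gamma_2S\Gamma_1=-2G(M-k\cdot\partial M)\gamma_1\gamma_2$ and $S\gamma_1\gamma_2S=G\gamma_1\gamma_2$. Hence
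\begin{equation}
\mathcal{G}_1\Gamma_2=-\tfrac12S(\Gamma_1S\Gamma_2-\Gamma_2S\Gamma_1)S=s\,\gamma_1\gamma_2,
\end{equation}
with $s=G^2(M-k\cdot\partial M)$. The electric field is a purely pseudoscalar source. On multiples of $\gamma_1\gamma_2$ we have $\mathcal{K}=-K$ and $\mathcal{G}_0=G$, so that $\mathcal{T}=-T$. Writing $\langle f|h\rangle=\int_kfh$ and using $\tr(\gamma_1\gamma_2)^2=-2$, we arrive at
\begin{equation}\label{ladder}
\chi=2\alpha eH\left[\,b+2\langle s|Ts\rangle\,\right].
\end{equation}

The second term of (\ref{ladder}) can be evaluated at small $\alpha$ without solving (\ref{gap}). We use units $E^0=1$. Below, $c$ and the constants in $O(\alpha)$ are pure numbers, independent of $m$ and $H$. By (\ref{slope}) and scaling,
\begin{align}
&\int_k|K(p-k)-K(k)|\,k^{-7/4}\nonumber\\
&\qquad\leq2\alpha\int_k\Big|\ln\frac{(p-k)^2}{k^2}\Big|\,k^{-7/4}=c\,\alpha\,p^{1/4}.\label{key}
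\end{align}
Let $r=\sup_p|M(p)-1|/p^{1/4}$, which is finite by (\ref{key}) because $M$ is bounded. Using $GM\leq1/2k$ for $k\leq1$ and $GM\leq M/k^2$ for $k\geq1$, we have $GM\leq(1+r)k^{-7/4}$. Equations (\ref{gap}) and (\ref{key}) then give $r\leq c\alpha(1+r)$, so that
\begin{equation}\label{flat}
M=1+O(\alpha k^{1/4}),\qquad G=\frac{1+O(\alpha)}{1+k^2}.
\end{equation}
Next, $|\partial K(q)|\leq4\alpha/q$ and $GM\leq c(1+k)^{-7/4}$ imply $|\partial M|\leq c\alpha$. It follows that $|\partial(GM)|\leq c(1+k)^{-2}$, and hence that $|\partial\partial M|\leq c\alpha$. The integrand of (\ref{b}) therefore differs from its constant-mass form by $O(\alpha)(1+k)^{-3}$, and $b=1/6\pi+O(\alpha)$.

The argument that gave (\ref{flat}) applies to any bounded solution of $f=\mathrm{const}+K(hf+t)$ with $|h|\leq G$ and $|t|\leq t_0(1+k)^{-2}$. It gives
\begin{equation}\label{holder}
|f(p)-f(0)|\leq c\,\alpha\,\big(|f(0)|+t_0\big)\,p^{1/4}.
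\end{equation}
In particular $\dot M=\dot M(0)[1+O(\alpha k^{1/4})]$, and $\dot M(0)\neq0$ since $\dot M$ does not vanish identically. Both $s$ and $t_1=M^2G^2\dot M/\dot M(0)$ are thus of the form
\begin{equation}\label{standard}
t=(1+k^2)^{-2}+O(\alpha)(1+k)^{-3}.
\end{equation}
For any two functions $t,t'$ of this form, (\ref{holder}) applied to $f=Tt$ gives
\begin{equation}\label{pair}
\langle t'|Tt\rangle=\frac{(Tt)(0)}{4\pi}+O(\alpha)\big[1+|(Tt)(0)|\big].
\end{equation}
The left-hand side is symmetric in $t$ and $t'$. So, to this accuracy, $(Tt)(0)$ is the same for all of them. For $t_1$ it is known exactly. Subtracting the equations for $M/m$ and $\dot M$,
\begin{equation}\label{Z}
\frac{M}{m}-\dot M=2\dot M(0)\,Tt_1 ,
\end{equation}
whence $(Tt_1)(0)=\zeta/2$ with
\begin{equation}\label{zeta}
\zeta\equiv\frac{\partial\ln m}{\partial\ln E^0}-1 .
\end{equation}
Choosing the positive function $t=(1+k^2)^{-2}$ shows that $\zeta\geq-O(\alpha)$. Choosing $t=t'=s$ gives $2\langle s|Ts\rangle=\zeta/4\pi+O(\alpha)(1+\zeta)$. Restoring the units in (\ref{ladder}), we obtain
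\begin{equation}\label{main}
\chi=\frac{\alpha\,eH}{3\pi(E^0)^2}\left(1+\frac32\,\zeta\right)\big[1+O(\alpha)\big],
\end{equation}
uniformly for all $m>0$ and $H$. The photon kernel enters only through the function $E^0(m)$. The first term is the expression (\ref{FIS}) of \cite{FIS}. The second is the polarization produced by rotating the condensate.

We can now compare with the exact bound. The ladder condensate is $\Sigma=(eH/\pi)\int_kGM$, and the combination $\Sigma-m\,\partial_m\Sigma$ is ultraviolet finite. By (\ref{Z}) and $TG=M/m-1$,
\begin{align}
\Sigma-m\,\partial_m\Sigma&=\frac{2eH}{\pi}\,m\dot M(0)\int_k(G\,Tt_1+t_1)\nonumber\\
&=\frac{2eH}{\pi}\,\dot M(0)\,\langle M|t_1\rangle\nonumber\\
&=\frac{eH}{2\pi^2}\,\frac{(E^0)^2}{m(1+\zeta)}\,\big[1+O(\alpha)\big].
\end{align}
Hence (\ref{main}) can also be written as
\begin{equation}\label{saturate}
\chi=\frac{D_0^2}{m(\Sigma-m\,\partial_m\Sigma)}\;\frac{2+3\zeta}{3+3\zeta}\;\big[1+O(\alpha)\big].
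\end{equation}
On the branch that tends smoothly to the MC$\chi$SB solution \cite{GMS95,GMS99}, $E^0$ stays finite and $\zeta\to\infty$ as $m\to0$. Then $m\chi\to(D_0^2/\Sigma_0)[1+O(\alpha)]$, and (\ref{chiral}) is saturated. The anomaly coefficient was not an input of (\ref{main}), so this is an independent check of the factor $3/2$.

For the bare photon, Gusynin and Smilga \cite{GS} found $m=E^0\cos\{\sqrt{\alpha/2\pi}\,\ln[eH/(E^0)^2]\}$ in the double-logarithmic approximation. To the accuracy of that relation, (\ref{main}) becomes
\begin{equation}\label{closed}
\chi\simeq\frac{\alpha\,eH}{3\pi(E^0)^2}\left[1+3\sqrt{\frac{\alpha}{2\pi}}\,\sqrt{\frac{(E^0)^2}{m^2}-1}\,\right].
\end{equation}
For $\alpha=1/137$, the collective term dominates once $m\lesssim0.1\,E^0$. We stress that (\ref{main})--(\ref{closed}) are statements about the ladder, and we do not claim that the ladder gives the true $E^0(m)$. The bounds (\ref{lower}), (\ref{screen}) and (\ref{upper}) do not depend on it. Beyond the ladder, (\ref{identity}) shows that for $\Sigma_0>0$ the lower bound is saturated precisely when $m\chi_P\to0$. We have not proved that this condition holds.

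These results change the way the electric response should be used as a probe. A large susceptibility is not by itself evidence of MC$\chi$SB, since by (\ref{upper}) free LLL fermions of the same $m$ have a larger one. The evidence is in the dependence on $m$. By (\ref{lower}), any measurement of $\epsilon$ gives a lower bound on the condensate, $\Sigma\geq D_0^2/m\epsilon$. If $m\epsilon$ remains bounded as $m\to0$, chiral symmetry is necessarily broken. The field dependence changes as well. Up to the running of $\alpha$, dimensional analysis gives $\Sigma_0\propto(eH)^{3/2}$, so the saturated bound grows as $\sqrt{eH}/m$. This differs both from the linear growth of (\ref{oneloop}) and from the field-independent value (\ref{FIS}).

In a Dirac or Weyl semimetal, the counterpart of $m$ is a perturbation that fixes the phase of the field-induced density wave \cite{Weyl}. It would be interesting to find out whether (\ref{main}) can be tested in a material where this pinning is tunable. On the theoretical side, it remains open whether the upper bound (\ref{upper}) has an analogue when the higher Landau levels are included.

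\begin{thebibliography}{99}

\bibitem{Shabad} A. E. Shabad, Ann. Phys. (N.Y.) {\bf 90}, 166 (1975); Yu. M. Loskutov and V. V. Skobelev, Phys. Lett. A {\bf 56}, 151 (1976).

\bibitem{review} V. A. Miransky and I. A. Shovkovy, Phys. Rep. {\bf 576}, 1 (2015).

\bibitem{Weyl} Z. Wang and S.-C. Zhang, arXiv:1207.5234; B. Roy and J. D. Sau, arXiv:1406.4501.

\bibitem{GMS95} V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Phys. Rev. D {\bf 52}, 4747 (1995); Nucl. Phys. B {\bf 462}, 249 (1996).

\bibitem{GMS99} V. P. Gusynin, V. A. Miransky and I. A. Shovkovy, Phys. Rev. Lett. {\bf 83}, 1291 (1999); Nucl. Phys. B {\bf 563}, 361 (1999).

\bibitem{AMM} E. J. Ferrer and V. de la Incera, Phys. Rev. Lett. {\bf 102}, 050402 (2009).

\bibitem{FIS} E. J. Ferrer, V. de la Incera and A. Sanchez, Phys. Rev. Lett. {\bf 107}, 041602 (2011), arXiv:1103.5152.

\bibitem{FIS2} E. J. Ferrer, V. de la Incera and A. Sanchez, arXiv:1204.3660.

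\bibitem{LRA} P. A. Lee, T. M. Rice and P. W. Anderson, Solid State Commun. {\bf 14}, 703 (1974).

\bibitem{Li} R. Li, J. Wang, X.-L. Qi and S.-C. Zhang, Nature Phys. {\bf 6}, 284 (2010).

\bibitem{CaoHuang} G. Cao and X.-G. Huang, Phys. Lett. B {\bf 757}, 1 (2016).

\bibitem{Brauner} T. Brauner and S. V. Kadam, arXiv:1701.06793.

\bibitem{Mottola} E. Mottola, A. V. Sadofyev and A. Stergiou, arXiv:2310.08629.

\bibitem{Zhitnitsky} A. Zhitnitsky, arXiv:2309.03370; see also S. D. H. Hsu, arXiv:1012.2906.

\bibitem{Coleman} S. Coleman, Ann. Phys. (N.Y.) {\bf 101}, 239 (1976).

\bibitem{AB} S. L. Adler and W. A. Bardeen, Phys. Rev. {\bf 182}, 1517 (1969).

\bibitem{Crewther} R. J. Crewther, Phys. Lett. B {\bf 70}, 349 (1977).

\bibitem{Adhikari} P. Adhikari, arXiv:2103.05048.

\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 128}, 2425 (1962).

\bibitem{Fukushima} K. Fukushima, arXiv:1103.4430.

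\bibitem{VW} C. Vafa and E. Witten, Nucl. Phys. B {\bf 234}, 173 (1984).

\bibitem{BK} G. Baym and L. P. Kadanoff, Phys. Rev. {\bf 124}, 287 (1961).

\bibitem{GS} V. P. Gusynin and A. V. Smilga, arXiv:hep-ph/9807486, Eq.~(29).

\end{thebibliography}

\end{document}
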